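# The rational–irrational dichotomy for Wright's generalized Bessel kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang showed that the hard edge kernel of the Muttalib–Borodin ensembles is integrable when $\theta=m/n$ is rational and $\alpha>m-1-\theta$, and expressed its gap probability through $4(m+n)$ differential equations. We treat all $\theta>0$ and $\alpha>-1$. The kernel is integrable in some coordinate if and only if $\theta$ is rational, and the least possible size is then $m+n$. The gap probability satisfies an algebraic differential equation if and only if $\theta$ is rational. For rational $\theta$ it is given by the unique solution of a Hamiltonian system of $2(m+n)$ equations. For every $\theta>0$ it is characterized by one bilinear differential-difference equation.

## 1. Introduction

Let $\theta>0$ and $\alpha>-1$. Throughout, $\beta=\alpha+1$, and $\delta$ denotes the Euler derivative $x\,d/dx$ or $s\,d/ds$. Wright's generalized Bessel function is
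$$J_{a,b}(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(a+bj)} .$$
Put
$$\varphi_\beta(x)=x^\beta J_{\beta/\theta,\,1/\theta}(x),\qquad \psi_\beta(y)=J_{\beta,\theta}(y^\theta).$$
Borodin's hard edge kernel [3] is
$$K^{(\alpha,\theta)}(x,y)=\frac{\theta}{x}\int_0^1\varphi_\beta(ux)\psi_\beta(uy)\,\frac{du}{u}.$$
Fix $\gamma\in(0,1]$ and set
$$F_\beta(s)=\det\bigl(I-\gamma K^{(\alpha,\theta)}\big|_{(0,s)}\bigr),\qquad \sigma_\beta=-\delta\log F_\beta .$$
For $\gamma=1$, $F_\beta(s)$ is the probability that the limiting point process has no point in $(0,s)$. For $\gamma<1$ it is the same probability after thinning.

### Previous results

For $\theta=1$, Tracy and Widom [17] showed that $\sigma_\beta$ satisfies a second order equation, a form of Painlevé III. When $\theta$ or $1/\theta$ is an integer, the kernel is a Meijer $G$-kernel [11]. Such kernels are integrable [12], and Strahov [16] found differential equations for their gap probabilities. Witte and Forrester [19] reduced the case corresponding to $\theta=2$ to one equation of order four.

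Zhang [21, Theorems 1.1 and 1.4] treated $\theta=m/n$ with $\alpha>m-1-\theta$. He proved that the kernel is integrable of size $m+n$ in the sense of Its, Izergin, Korepin and Slavnov [9], and he expressed $F_\beta$ through a system of $4(m+n)$ equations. He left open whether his boundary conditions determine the solution, and whether $\sigma_\beta$ satisfies a single equation.

For general $\theta>0$, the following are known: a $2\times2$ Riemann–Hilbert representation of $\sigma_\beta$ [7], the large gap asymptotics including the constant [6, 7], and universality of the kernel [18]. As noted in [6], the kernel was known to be integrable only for rational $\theta$. I know of no result deciding whether rationality is necessary, either for the kernel or for the gap probability.

### New results

Fractions $\theta=m/n$ are always in lowest terms.

Call a kernel $K$ *integrable of size $r$* if there are an open interval $I\subset(0,\infty)$, a continuous nonconstant $w:I\to\mathbb C$, and functions $f_i,g_i$ such that
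$$(w(x)-w(y))K(x,y)=\sum_{i=1}^r f_i(x)g_i(y)\qquad(x,y\in I).$$
This is the notion of [9], with restriction to a subinterval, conjugation and any change of variable allowed.

**Theorem 1.** *Let $\alpha>-1$. The kernel $K^{(\alpha,\theta)}$ is integrable if and only if $\theta$ is rational. For $\theta=m/n$ the least possible size is $m+n$, and*
$$
\begin{aligned}
(x^m-y^m)\,xK^{(\alpha,\theta)}(x,y)={}&\sum_{j=0}^{n-1}x^{m-(j+1)\theta}\varphi_{\beta+(j+1)\theta}(x)\,y^{j\theta}\psi_{\beta+j\theta}(y)\\
&-\theta y^m\sum_{i=0}^{m-1}\varphi_{\beta+i}(x)\psi_{\beta+i+1}(y).
\end{aligned}\tag{1.1}
$$

Zhang's restriction on $\alpha$ can also be removed by analytic continuation. The main points of Theorem 1 are necessity and minimality.

For an analytic function $u$, let $\operatorname{ord}u$ be the least $d$ such that $\mathcal P(s,u,u',\dots,u^{(d)})=0$ for some nonzero complex polynomial $\mathcal P$. Put $\operatorname{ord}u=\infty$ if there is none. Equivalently, $\operatorname{ord}u$ is the transcendence degree of $\mathbb C(s,u,u',\dots)$ over $\mathbb C(s)$. The main result is the following.

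**Theorem 2.** *Let $\alpha>-1$.*

1. *If $\theta$ is irrational, then $\operatorname{ord}\sigma_\beta=\operatorname{ord}F_\beta=\infty$.*
2. *If $\theta=m/n$, then $\operatorname{ord}\sigma_\beta\le 2(m+n-1)$, with equality whenever $\alpha$ is irrational.*

So for irrational $\theta$ there is no Painlevé equation of any order for the gap probability, and no finite system of rational differential equations like Zhang's. Part 2 shows that the single equation Zhang asked about exists. It also shows that the orders two and four in [17, 19] cannot be lowered for irrational $\alpha$. I do not write this scalar equation out, and I do not determine the exact order for rational $\alpha$.

The scalar equation comes by elimination from an explicit system. For $\theta=m/n$ put $N=m+n$,
$$c_j=\beta+j\quad(0\le j<m),\qquad c_j=(j-m+1)\theta\quad(m\le j<N),$$
and
$$H=\sum_{j=0}^{N-1}\Bigl(c_jQ_jP_j+\tfrac12Q_j^2P_j^2\Bigr)-\sum_{j=0}^{N-2}Q_{j+1}P_j-(-\theta)^ns^mQ_0P_{N-1}.$$

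**Theorem 3.** *Let $\theta=m/n$ and $\alpha>-1$. The system*
$$\delta Q_j=\frac{\partial H}{\partial P_j},\qquad \delta P_j=-\frac{\partial H}{\partial Q_j}\qquad(0\le j<N)\tag{1.2}$$
*has exactly one solution on $(0,\infty)$ such that, as $s\to0$,*
$$
\begin{aligned}
&Q_j\sim\frac{s^{c_j}}{\Gamma(c_j/\theta)},&&P_j=O(1)&&(0\le j<m),\\
&P_j\sim\frac{\gamma\theta\,(-\theta)^{m-1-j}}{\Gamma(\beta+m-c_j)}\,s^{-c_j},&&Q_j=O(s^{\beta+m})&&(m\le j<N).
\end{aligned}\tag{1.3}
$$
*Along this solution,*
$$F_\beta(s)=\exp\Bigl(\frac1m\int_0^sH(r)\,\frac{dr}r\Bigr).$$

If $\beta$ is allowed to vary, there is a closed equation for every $\theta$.

**Theorem 4.** *For all $\theta>0$ and $\beta>0$,*
$$F_\beta\,\delta F_{\beta+1+\theta}-F_{\beta+1+\theta}\,\delta F_\beta=\beta\bigl(F_{\beta+1}F_{\beta+\theta}-F_\beta F_{\beta+1+\theta}\bigr).\tag{1.4}$$
*Fix $\beta_0>0$ and let $\mathcal B=\{\beta_0+k+\theta l: k,l\in\mathbb Z_{\ge0}\}$. Then $(F_\beta)_{\beta\in\mathcal B}$ is the only family of real analytic functions on $(0,\infty)$ that satisfies (1.4), obeys $|F_\beta(s)-1|\le Cs^\beta$ on $(0,1]$ with $C$ independent of $\beta$, and has*
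$$F_\beta(s)=1-\frac{\gamma s^\beta}{\Gamma(1+\beta)\Gamma(1+\beta/\theta)}+o(s^\beta)\qquad(s\to0).\tag{1.5}$$

Theorem 2(1) rests on the following statement, which I have not found in the literature.

**Theorem 5.** *If $b>0$ is irrational and $a\in\mathbb C$, then $\operatorname{ord}J_{a,b}=\infty$.*

**Sources of the methods.** Section 3 uses the resolvent calculus of Tracy and Widom [17]. The equations obtained there are of Merola–Ragnisco–Tu type [13]; see [5] for their occurrence with Hermite-type kernels. Equation (1.4) has the form of a differential Fay identity, and Rodriguez [14, 15] derives such bilinear equations for many Fredholm determinants. The proof of Theorem 5 uses Écalle's alien derivations [8], in an elementary form modelled on Borinsky [2]. It also uses the Berry–Howls principle [1] that late terms of a saddle point expansion are governed by adjacent saddles. Everything needed from these methods is proved below. The equality in Theorem 2(2) uses a theorem of Katz [10], stated in Section 7.

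## 2. Proof of Theorem 1

Comparing power series gives
$$
\begin{aligned}
(\beta-\delta)\varphi_\beta&=\varphi_{\beta+1},&(\beta+\delta)\psi_{\beta+1}&=\psi_\beta,\\
\delta(x^{-\theta}\varphi_{\beta+\theta})&=\theta\varphi_\beta,&\delta\psi_\beta&=-\theta x^\theta\psi_{\beta+\theta}.
\end{aligned}\tag{2.1}
$$
Write $k_\beta(x,y)=xK^{(\alpha,\theta)}(x,y)$. Apply $u\partial_u$ to each of
$$\varphi_\beta(ux)\psi_{\beta+1}(uy),\qquad (ux)^{-\theta}\varphi_{\beta+\theta}(ux)\psi_\beta(uy),$$
and integrate against $du/u$ over $(0,1)$. Both products are $O(u^\beta)$, so (2.1) gives
$$k_\beta-k_{\beta+1}=\theta\varphi_\beta(x)\psi_{\beta+1}(y),\qquad k_\beta-(y/x)^\theta k_{\beta+\theta}=x^{-\theta}\varphi_{\beta+\theta}(x)\psi_\beta(y).$$
Let $\theta=m/n$. Iterating the first identity $m$ times computes $k_\beta-k_{\beta+m}$. Iterating the second $n$ times computes $k_\beta-(y/x)^mk_{\beta+m}$. Eliminating $k_{\beta+m}$ gives (1.1).

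For the converse, write $K^{(\alpha,\theta)}(x,y)=x^\alpha L(x,y^\theta)$, where
$$L(x,Y)=\sum_{k,l\ge0}\frac{(-1)^{k+l}\,\theta}{k!\,\Gamma(\frac{\beta+k}{\theta})\,l!\,\Gamma(\beta+\theta l)}\cdot\frac{x^kY^l}{\beta+k+\theta l}$$
is entire. Its matrix of Taylor coefficients is a Cauchy matrix with rows and columns rescaled by nonzero numbers. Hence all its minors are nonzero.

Suppose a meromorphic kernel $\Phi$ has rank at most $r$ on a product of intervals. Then the determinant $\det[\Phi(x_i,Y_j)]_{i,j=0}^r$ vanishes identically, by analytic continuation. Differentiating it shows that the Taylor matrix of $\Phi$ at any regular point has rank at most $r$. In particular, $L$ has infinite rank on every product of intervals.

Now let the kernel be integrable of size $r$. Choose $y_0,\dots,y_r\in I$ such that the functions $L(\cdot,y_j^\theta)$ are linearly independent. There is a nontrivial relation
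$$\sum_{j=0}^r a_j\,(w(x)-w(y_j))\,L(x,y_j^\theta)=0\qquad(x\in I).$$
Solving for $w$ gives $w(x)=U(x)$ on $I$, with $U$ meromorphic on $\mathbb C$. The same argument in the other variable gives $w(y)=V(y^\theta)$, with $V$ meromorphic on $\mathbb C$.

Thus $U(x)=V(x^\theta)$ for all $x>0$ away from poles. So the Laurent expansion of $U$ at $0$ contains only exponents in $\mathbb Z\cap\theta\mathbb Z$. Since $w$ is nonconstant, $\theta$ is rational, say $\theta=m/n$. Then $U(x)=W(x^m)$ and $V(Y)=W(Y^n)$, with $W$ meromorphic at $0$.

The rank of
$$\Phi(x,Y)=(W(x^m)-W(Y^n))L(x,Y)$$
is unchanged when $W$ is replaced by $1/W$ or by $W+\text{const}$. We may therefore assume that $W$ has a zero of order $d\ge1$ at $0$.

The first $dm$ rows of the Taylor matrix of $\Phi$ are the coefficient sequences of $-W(Y^n)\,[x^k]L$ for $k<dm$. They are linearly independent. Likewise the first $dn$ columns are linearly independent. These rows and columns meet in a zero block, so $r\ge dm+dn\ge m+n$. ∎

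## 3. A Darboux step

The Fredholm series shows that $F_\beta$ is real analytic on $(0,\infty)$ and tends to $1$ at $0$. As a gap probability, $F_\beta$ is nonnegative and nonincreasing. A zero would force it to vanish on a half-line, hence identically. So $F_\beta>0$.

By a *pair* we mean
$$(f,g)=(Cx^e\varphi_\beta,\;C^{-1}x^{-e}\gamma\theta\psi_\beta),\qquad C\ne0,\quad e\in\mathbb R,\quad\beta>0.$$
Let $k$ be the operator on $(0,s]$, with measure $dy/y$, whose kernel is
$$k(x,y)=\int_0^1f(ux)g(uy)\,\frac{du}u .$$
If $f=O(x^a)$ and $g=O(x^b)$ with $a+b>0$, then $x^{-a}k(x,y)y^{-b}$ is bounded and the measure $y^{a+b}dy/y$ is finite. So classical Fredholm theory applies, with $k$ acting from the left on functions that are $O(x^a)$ and from the right on functions that are $O(x^b)$.

We have $\det(I-k)=F_\beta(s)>0$. Put $R=(I-k)^{-1}$ and $\langle v,u\rangle=\int_0^svu\,dx/x$, and define
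$$q(s)=(Rf)(s),\qquad p(s)=(gR)(s),\qquad \sigma(s)=\langle g,Rf\rangle .$$
These functions are real analytic. As $s\to0$ we have $q\sim f$, $p\sim g$ and $\sigma\to0$. Write $q_\beta,p_\beta$ for the case $C=1$, $e=0$. In general $q=Cs^eq_\beta$ and $p=C^{-1}s^{-e}p_\beta$.

Rescale $(0,s]$ to $(0,1]$. Since $s\partial_sk(sx,sy)=f(sx)g(sy)$, the rescaled operators satisfy $\delta k=f\otimes g$ and $\delta R=Rf\otimes gR$. It follows that $\delta\log\det(I-k)=-\sigma$, that is, $\sigma=\sigma_\beta$. It also follows that
$$\delta[(Rf)(s)]=(R\,\delta f)(s)+\sigma q,\qquad \delta[(gR)(s)]=((\delta g)R)(s)+\sigma p.\tag{3.1}$$

Moreover,
$$\delta\sigma=qp.\tag{3.2}$$
Indeed, for small $s$ we have $\sigma=\sum_{r\ge1}\langle g,k^{r-1}f\rangle$. The $r$-th term is the integral over $(0,s)^r$ of a function independent of $s$. Applying $\delta$ sets one variable equal to $s$, which gives $\sum_{i=1}^r(gk^{i-1})(s)\,(k^{r-i}f)(s)$. Summing over $r$ proves (3.2) for small $s$, and analyticity extends it to all $s$.

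**Lemma 6.** *Let $(f,g)$ and $(\tilde f,\tilde g)$ be pairs with $f,\tilde f=O(x^a)$ and $g,\tilde g=O(x^b)$, where $a+b>0$. Suppose that*
$$\tilde f=(c-\delta)f,\qquad g=(c+\delta)\tilde g .$$
*Then*
$$\delta q=(c+\sigma-\tilde\sigma)q-\tilde q,\qquad \delta\tilde p=-(c+\sigma-\tilde\sigma)\tilde p+p,\qquad \sigma-\tilde\sigma=q\tilde p .$$

*Proof.* We have
$$u\partial_u[f(ux)\tilde g(uy)]=f(ux)g(uy)-\tilde f(ux)\tilde g(uy).$$
Hence $k-\tilde k=f\otimes\tilde g$, and so $R-\tilde R=Rf\otimes\tilde g\tilde R$. Therefore
$$(R\tilde f)(s)=\tilde q+\tilde\sigma q,\qquad (g\tilde R)(s)=p-\sigma\tilde p .$$
Substituting $\delta f=cf-\tilde f$ and $\delta\tilde g=g-c\tilde g$ in (3.1) gives the first two equations. Together with (3.2) they imply
$$\delta(q\tilde p)=qp-\tilde q\tilde p=\delta(\sigma-\tilde\sigma).$$
Both $q\tilde p$ and $\sigma-\tilde\sigma$ vanish at $0$, which proves the third equation. ∎

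## 4. Proof of Theorem 3

**Existence.** Define pairs $(f_j,g_j)$ for $0\le j\le N$ by
$$(f_j,g_j)=(\varphi_{\beta+j},\ \gamma\theta\psi_{\beta+j})\qquad(0\le j\le m),$$
$$(f_{m+l},g_{m+l})=\bigl((-\theta)^lx^{l\theta}\varphi_{\beta+m-l\theta},\ (-\theta)^{-l}x^{-l\theta}\gamma\theta\psi_{\beta+m-l\theta}\bigr)\qquad(0\le l\le n).$$
By (2.1) and $n\theta=m$,
$$
\begin{gathered}
f_{j+1}=(c_j-\delta)f_j,\qquad g_j=(c_j+\delta)g_{j+1},\\
f_N=(-\theta)^nx^mf_0,\qquad g_0=(-\theta)^nx^mg_N.
\end{gathered}\tag{4.1}
$$
Lemma 6 applies to each step, with $(a,b)=(c_j,0)$ for $j<m$ and $(a,b)=(\beta+m,-c_j)$ for $j\ge m$.

Let $q^{(j)},p^{(j)},\sigma^{(j)}$ belong to the $j$-th pair. For $0\le j<N$ put
$$Q_j=q^{(j)},\qquad P_j=p^{(j+1)}.$$
Lemma 6 gives
$$\delta Q_j=(c_j+Q_jP_j)Q_j-Q_{j+1},\qquad \delta P_j=-(c_j+Q_jP_j)P_j+P_{j-1},\tag{4.2}$$
where, by (4.1),
$$Q_N=(-\theta)^ns^mQ_0,\qquad P_{-1}=(-\theta)^ns^mP_{N-1}.$$
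This is the system (1.2). The conditions (1.3) follow from $q^{(j)}\sim f_j$ and $p^{(j)}\sim g_j$.

Along a solution, only the explicit dependence on $s$ contributes to $\delta H$. Thus
$$\delta H=-m(-\theta)^ns^mQ_0P_{N-1}=-m\,q^{(0)}p^{(0)}=-m\,\delta\sigma_\beta .$$
Every term of $H$ tends to $0$ as $s\to0$, so
$$H=-m\sigma_\beta.\tag{4.3}$$
This proves the formula for $F_\beta$. For later use, Lemma 6 also gives
$$\sum_{j=0}^{N-1}Q_jP_j=\sigma^{(0)}-\sigma^{(N)}=0.\tag{4.4}$$

**Uniqueness.** Put
$$
(\xi_j,\eta_j,e_j)=\begin{cases}(s^{-c_j}Q_j,\ P_j,\ c_j),&j<m,\\[2pt] (s^{c_j}P_j,\ s^{-\beta-m}Q_j,\ \beta+m-c_j),&j\ge m.\end{cases}
$$
Then $e_j\ge\beta$ and $Q_jP_j=s^{e_j}\xi_j\eta_j$. Conditions (1.3) say that $\xi$ has a prescribed limit at $0$ and that $\eta$ is bounded near $0$.

Rewrite (4.2) in these variables. Each cubic term carries a factor $s^{e_j}$. The linear term of $\delta\xi_j$ carries a factor $s$ if $j<m$, and $s^\theta$ if $j\ge m$. The linear part of $\delta\eta_j+e_j\eta_j$ is
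$$
\begin{cases}
(-\theta)^n\xi_{N-1},&j=0,\\
\eta_{j-1},&0<j<m,\\
-\eta_{j+1},&m\le j<N-1,\\
-(-\theta)^n\xi_0,&j=N-1.
\end{cases}
$$
So, with $\varepsilon=\min(1,\theta,\beta)$, the system takes the form
$$\delta\xi=s^\varepsilon E_1,\qquad \delta\eta=-\Lambda\eta+B\xi+s^\varepsilon E_2 .$$
Here $E_1,E_2$ are polynomials in $(\xi,\eta)$ with coefficients bounded on $(0,1]$, and $B,\Lambda$ are constant matrices. The matrix $\Lambda$ is a direct sum of two triangular blocks, with eigenvalues $e_j>0$.

Every solution satisfying (1.3) therefore obeys
$$\xi(s)=\xi(0)+\int_0^sr^\varepsilon E_1\frac{dr}r,\qquad \eta(s)=\int_0^s(r/s)^\Lambda\,(B\xi+r^\varepsilon E_2)\,\frac{dr}r .$$
Take two such solutions, and let $X$ and $Y$ be the suprema on $(0,s_0]$ of the differences of their $\xi$'s and of their $\eta$'s. Then
$$X\le Cs_0^\varepsilon(X+Y),\qquad Y\le CX+Cs_0^\varepsilon(X+Y),$$
with $C$ independent of $s_0\le1$. For small $s_0$ this forces $X=Y=0$. Ordinary uniqueness for differential equations extends the equality to $(0,\infty)$. ∎

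## 5. Proof of Theorem 4

**The equation.** Apply Lemma 6 with $c=\beta$ to $(\varphi_\beta,\gamma\theta\psi_\beta)$ and $(\varphi_{\beta+1},\gamma\theta\psi_{\beta+1})$. This gives $\sigma_\beta-\sigma_{\beta+1}=q_\beta p_{\beta+1}$ and
$$
\begin{aligned}
\delta q_\beta&=(\beta+\sigma_\beta-\sigma_{\beta+1})q_\beta-q_{\beta+1},\\
\delta p_{\beta+1}&=-(\beta+\sigma_\beta-\sigma_{\beta+1})p_{\beta+1}+p_\beta .
\end{aligned}
$$
Apply it with $c=0$ to $(x^{-\theta}\varphi_{\beta+\theta},\gamma\theta x^\theta\psi_{\beta+\theta})$ and $(-\theta\varphi_\beta,-\gamma\psi_\beta)$. This gives
$$
\begin{aligned}
\delta q_{\beta+\theta}&=(\theta+\sigma_{\beta+\theta}-\sigma_\beta)q_{\beta+\theta}+\theta s^\theta q_\beta,\\
\delta p_\beta&=-(\sigma_{\beta+\theta}-\sigma_\beta)p_\beta-\theta s^\theta p_{\beta+\theta}.
\end{aligned}
$$
Write $\beta^*=\beta+1+\theta$ and $Z=\beta+\sigma_\beta-\sigma_{\beta^*}$. After shifting $\beta$, we have two expressions for each of $\delta q_{\beta+\theta}$ and $\delta p_{\beta+1}$. Equating them yields
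$$Zq_{\beta+\theta}=q_{\beta^*}+\theta s^\theta q_\beta,\qquad Zp_{\beta+1}=p_\beta+\theta s^\theta p_{\beta^*}.$$
By (3.2),
$$\delta Z=q_\beta p_\beta-q_{\beta^*}p_{\beta^*}=Z\,(q_\beta p_{\beta+1}-q_{\beta+\theta}p_{\beta^*})=Z\,\delta\log\frac{F_{\beta+1}F_{\beta+\theta}}{F_\beta F_{\beta^*}} .$$
Since $Z\to\beta$ at $0$, we get
$$Z=\beta\,\frac{F_{\beta+1}F_{\beta+\theta}}{F_\beta F_{\beta^*}} .$$
This is (1.4), because $Z=\beta+\delta\log(F_{\beta^*}/F_\beta)$.

The function $1/\Gamma$ is bounded on $(0,\infty)$. Hence $|k_\beta(x,y)|\le Cx^\beta$ on $(0,1]^2$, uniformly for $\beta\ge\beta_0$. Hadamard's inequality in the Fredholm series then gives the uniform bound on $F_\beta-1$. The trace term gives (1.5).

**Uniqueness.** Let $(G_\beta)$ be another such family, and put $D_\beta=G_\beta-F_\beta$. Choose $s_0\le1$ so that all $F_\beta$ and $G_\beta$ are within $1/2$ of $1$ on $(0,s_0]$. With
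$$U=F_\beta/F_{\beta^*},\qquad V=F_{\beta+1}F_{\beta+\theta}/F_{\beta^*}^2,$$
equation (1.4) reads $\delta(s^{-\beta}U)=-\beta s^{-\beta}V$.

By (1.5), the functions $U$ of the two families differ by $o(s^\beta)$. Integrating the difference of the two equations from $0$ gives, with an absolute constant $L$,
$$|D_\beta(s)|\le L|D_{\beta^*}(s)|+L\beta s^\beta\int_0^sr^{-\beta}\max_{\beta'}|D_{\beta'}(r)|\,\frac{dr}r\qquad(s\le s_0).$$
Here $\beta'$ ranges over $\beta+1$, $\beta+\theta$ and $\beta^*$.

The set $\mathcal B$ has $O(j)$ points in $[j,j+1]$. So for some $c>0$ there are arbitrarily large $M$ with $\operatorname{dist}(M,\mathcal B)\ge c/M$. For such an $M$ let
$$E_\beta=\sup_{0<s\le s_0}s^{-M}|D_\beta(s)|.$$
Then $E_\beta\le2C$ for $\beta>M$, and
$$E_\beta\le\frac{LM}{M-\beta}\max_{\beta'}E_{\beta'}\qquad(\beta<M).$$

Iterate this inequality until the index exceeds $M$. Each step raises the index by at least $\varepsilon=\min(1,\theta)$. The distances to $M$ along such a chain, read backwards, are therefore at least $c/M,\varepsilon,2\varepsilon,\dots$. Hence
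$$E_\beta\le2C\,\frac{LM^2}c\,\sup_{r\ge0}\frac{(LM/\varepsilon)^r}{r!}\le2C\,\frac{LM^2}c\,e^{LM/\varepsilon}.$$
Letting $M\to\infty$ shows that $D_\beta(s)=0$ for $s<\min(s_0,e^{-L/\varepsilon})$. By analyticity, $D_\beta\equiv0$. ∎

## 6. Proof of Theorem 5

We use the standard fact that functions of finite $\operatorname{ord}$ are closed under field operations and composition, and include powers and exponentials.

The plan is to pass from $J_{a,b}$ to its formal expansion at infinity. We then show that the linearization of any algebraic differential equation for that expansion would have infinitely many distinct exponential solutions.

### 6.1. The saddle point series

This subsection recovers Wright's expansion [20]. Put
$$h(t)=e^t+\frac{e^{-bt}}b,\qquad h_0=h(0)=1+\frac1b,\qquad T=\frac{2\pi i}{1+b},\qquad\zeta=e^T .$$
The critical points of $h$ are the points $kT$ with $k\in\mathbb Z$, and
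$$h(t+T)=\zeta h(t).\tag{6.1}$$
Since $b$ is irrational, $\zeta$ is not a root of unity.

Hankel's formula for $1/\Gamma$ gives, for $z>0$,
$$J_{a,b}\Bigl(-\frac{z^{1+b}}b\Bigr)=\frac{z^{1-a}}{2\pi i}\int e^{zh(t)}e^{(1-a)t}\,dt .$$
The contour runs in straight lines from $+\infty-\pi i$ to $-\pi i$, then to $\pi i$, then to $+\infty+\pi i$. On it, $\operatorname{Re}h$ has its unique maximum at $t=0$.

Define $t(\xi)$ near $0$ by
$$h(t(\xi))=h_0-\xi^2,\qquad t(0)=0,\qquad t'(0)=i\sqrt{2/(1+b)},\tag{6.2}$$
and put
$$A(\xi)=e^{(1-a)t(\xi)}t'(\xi)=\sum_{j\ge0}A_j\xi^j.$$
Laplace's method gives
$$2\pi i\,z^{a-1/2}e^{-h_0z}J_{a,b}\Bigl(-\frac{z^{1+b}}b\Bigr)\sim W(z):=\sum_{\nu\ge0}w_\nu z^{-\nu},\qquad w_\nu=A_{2\nu}\Gamma(\nu+\tfrac12),$$
with $w_0\ne0$. The expansion holds in a small sector about the positive axis, so it may be differentiated termwise. It therefore suffices to prove that the formal series $W$ satisfies no algebraic differential equation.

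### 6.2. Derivations defined by late coefficients

Fix $\rho>0$. Let $\mathcal A_\rho$ be the space of formal series $u=\sum_{\nu\ge0}u_\nu z^{-\nu}$ with the following property. There are formal series
$$\Delta_\omega u=\sum_{j\ge0}c_{\omega,j}z^{-j}\qquad(|\omega|=\rho),$$
all but finitely many of them zero, such that for every integer $L\ge0$,
$$u_\nu=\sum_\omega\sum_{j<L}c_{\omega,j}\,\Gamma(\nu-j)\,\omega^{j-\nu}+O\bigl(\rho^{-\nu}\Gamma(\nu-L)\bigr)\qquad(\nu\to\infty).\tag{6.3}$$
A finite sum $\sum_\omega c_\omega(\rho/\omega)^\nu$ tends to $0$ only if every $c_\omega$ is zero. So the series $\Delta_\omega u$ are uniquely determined. Polynomials in $z^{-1}$ lie in $\mathcal A_\rho$ and are killed by every $\Delta_\omega$.

**Lemma 7.** *The space $\mathcal A_\rho$ is closed under products, under $\partial=d/dz$, and under $z\mapsto\mu z$ for $|\mu|=1$. Moreover,*
$$\Delta_\omega(uv)=u\,\Delta_\omega v+v\,\Delta_\omega u,\qquad \Delta_\omega\partial u=(\partial-\omega)\Delta_\omega u,$$
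$$\Delta_{\mu\omega}[u(\mu z)]=(\Delta_\omega u)(\mu z).$$

*Proof.* For $L\ge1$ and large $\nu$,
$$(uv)_\nu=\sum_{i<L}(u_iv_{\nu-i}+v_iu_{\nu-i})+\sum_{i=L}^{\nu-L}u_iv_{\nu-i}.$$
By log-convexity of $\Gamma$,
$$\sum_{i=L}^{\nu-L}\Gamma(i)\Gamma(\nu-i)\le2\Gamma(L)\Gamma(\nu-L)+\nu\,\Gamma(L+1)\Gamma(\nu-L-1)=O(\Gamma(\nu-L)).$$
So the second sum in $(uv)_\nu$ is an admissible error term. Inserting (6.3) in the first sum gives the product rule.

The rule for $\partial$ follows from $(\partial u)_\nu=-(\nu-1)u_{\nu-1}$ and
$$(\nu-1)\Gamma(\nu-1-j)=\Gamma(\nu-j)+j\,\Gamma(\nu-1-j).$$
The scaling rule is immediate from (6.3). ∎

### 6.3. The late coefficients of $W$

**Lemma 8.** *There is a number $\mu$ of modulus one, not a root of unity, with the following property. Put $\omega=h_0(1-\mu)$ and $\rho=|\omega|$. Then $W\in\mathcal A_\rho$, and for some $S\neq0$,*
$$\Delta_\omega W=S\,W(\mu z),\qquad \Delta_{\omega'}W=0\quad\text{for }\omega'\notin\{\omega,\bar\omega\}.$$

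*Proof.* **Step 1: $t(\xi)$ extends continuously to its closed disc of convergence.**

Let $\sqrt\rho$ be the radius of convergence of $t(\xi)$. It is finite. Otherwise (6.2) would give $|\operatorname{Re}t(\xi)|=O(\log|\xi|)$ at infinity, and $t$ would be constant.

We claim that if connected sets $E_j\subset\{|h|\le h_0+\rho\}$ satisfy $\operatorname{diam}h(E_j)\to0$, then $\operatorname{diam}E_j\to0$. Suppose instead that $\operatorname{diam}E_j\ge\varepsilon$ along a subsequence. The set $\{|h|\le h_0+\rho\}$ lies in a vertical strip. By (6.1) we may translate each $E_j$ by a multiple of $T$. Passing to a further subsequence, we may thus assume that there are points $t_j\in E_j$ converging to some $t_*$.

Choose a circle about $t_*$, of radius less than $\varepsilon/3$, on which $h\ne h(t_*)$. For large $j$, the connected set $E_j$ meets this circle. This contradicts $\operatorname{diam}h(E_j)\to0$, and proves the claim.

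Apply the claim to the images under $t$ of short segments in the disc $|\xi|<\sqrt\rho$. It shows that $t$ is uniformly continuous there, so $t$ extends continuously to the closed disc.

**Step 2: the singular points on the boundary.**

Let $\Sigma$ be the set of boundary points at which $h'(t(\xi))=0$. At any other boundary point, $t$ continues analytically by (6.2) and the inverse function theorem. Hence $\Sigma$ is nonempty.

Fix $\xi_0\in\Sigma$, write $t(\xi_0)=\kappa T$, and put $\mu=\zeta^\kappa$. Then
$$\xi_0^2=h_0(1-\mu)=\omega.$$
So $\kappa\ne0$, $\mu$ is not a root of unity, and $\omega\ne\bar\omega$.

If $\xi\in\Sigma$ and $t(\xi)=\kappa'T$, then $|1-\zeta^{\kappa'}|=|1-\zeta^\kappa|$. This forces $\kappa'=\kappa$ or $\kappa'=-\kappa$, and accordingly $\xi^2=\omega$ or $\xi^2=\bar\omega$.

The set $\Sigma$ cannot contain both $\xi$ and $-\xi$. If it did, we would have $t(\xi)=t(-\xi)$. Let $r_0\in(0,1]$ be least with $t(r_0\xi)=t(-r_0\xi)$; it exists because $t'(0)\neq0$. By (6.2), $t(\xi')=t(\xi'')$ implies $\xi'=\pm\xi''$. So $r\mapsto t(r\xi)$, $|r|\le r_0$, is a Jordan curve. The entire function $(h_0-h)/\xi^2$ is real on this curve. By the maximum principle for its imaginary part it is constant, which is absurd.

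**Step 3: the form of the singularity.**

Let
$$B(v)=\sum_{\nu\ge0} A_{2\nu}v^\nu=\tfrac12\bigl(A(\sqrt v)+A(-\sqrt v)\bigr).$$
It is holomorphic for $|v|<\rho$. By Step 2, its only possible singularities on $|v|=\rho$ are $\omega$ and $\bar\omega$.

For $\xi$ in the disc and near $\xi_0$, we can write $t(\xi)=\kappa T+t(\eta)$ with $\eta$ small. By (6.1) and (6.2), $\eta^2=(\xi^2-\omega)/\mu$. Hence
$$A(\xi)=e^{(1-a)\kappa T}\,\frac{\xi}{\mu}\,\frac{A(\eta)}\eta .$$
The function $A(\eta)/\eta$ differs from $B(\eta^2)/\eta$ by a holomorphic function of $\eta^2$. By Step 2, $A$ is regular at $-\xi_0$. So near $v=\omega$,
$$B(v)=C\Bigl(\frac v\omega\Bigr)^{1/2}\Bigl(1-\frac v\omega\Bigr)^{-1/2}B\Bigl(\frac{v-\omega}\mu\Bigr)+\text{(holomorphic)},\qquad C\ne0 .$$
At $\bar\omega$, either $B$ is regular or it has a representation of the same kind.

**Step 4: the coefficients.**

In Cauchy's formula for $A_{2\nu}$, expand the contour to the circle $|v|=(1+\varepsilon)\rho$, with radial slits at the singularities. The circle contributes $O((1+\varepsilon)^{-\nu}\rho^{-\nu})$. The slit at $\omega$ contributes
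$$\frac C\pi\,\omega^{-\nu}\int_1^{1+\varepsilon}x^{-\nu-1/2}(x-1)^{-1/2}\,B\Bigl(\frac{\omega(x-1)}\mu\Bigr)dx .$$
Expand $B$ to order $L$, with remainder $O((x-1)^L)$, and use
$$\int_1^\infty x^{-\nu-1/2}(x-1)^{j-1/2}dx=\frac{\Gamma(j+\frac12)\Gamma(\nu-j)}{\Gamma(\nu+\frac12)} .$$
The tails beyond $1+\varepsilon$ are exponentially small. So the contribution of this slit to $w_\nu=A_{2\nu}\Gamma(\nu+\frac12)$ is
$$\frac C\pi\sum_{j<L}w_j\mu^{-j}\,\Gamma(\nu-j)\,\omega^{j-\nu}+O\bigl(\rho^{-\nu}\Gamma(\nu-L)\bigr).$$
A slit at $\bar\omega$ is treated in the same way. This proves the lemma, with $S=C/\pi$. ∎

### 6.4. End of the proof

Suppose that $\mathcal P(W,\partial W,\dots,\partial^dW)=0$ for some nonzero $\mathcal P\in\mathbb C[z^{-1}][Y_0,\dots,Y_d]$. Choose $\mathcal P$ of least total degree in the $Y_i$. By minimality, the series
$$a_i=\frac{\partial\mathcal P}{\partial Y_i}(W,\dots,\partial^dW)\in\mathcal A_\rho$$
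are not all zero. We claim that for every $k\ge1$,
$$\sum_{i=0}^da_i\,(\partial-\Omega_k)^i\,[W(\mu^kz)]=0,\qquad\Omega_k=h_0(1-\mu^k).\tag{6.4}$$

For $k=1$, apply $\Delta_\omega$ to the equation for $W$ and use Lemmas 7 and 8.

Assume (6.4) for some $k\ge1$. Since $\mu$ is not a root of unity, $\mu^k\omega$ differs from both $\omega$ and $\bar\omega=-\omega/\mu$. So $\Delta_{\mu^k\omega}$ kills $W$, and hence kills every $a_i$. On the other hand,
$$\Delta_{\mu^k\omega}[W(\mu^kz)]=S\,W(\mu^{k+1}z).$$
Applying $\Delta_{\mu^k\omega}$ to (6.4) therefore gives (6.4) for $k+1$, because $\Omega_k+\mu^k\omega=\Omega_{k+1}$. This proves the claim.

Let $z^{-e}$ be the highest power of $z$ occurring in any $a_i$, and let $a_i^0$ be its coefficient in $a_i$. The coefficient of $z^{-e}$ in (6.4) gives
$$w_0\sum_{i=0}^da_i^0(-\Omega_k)^i=0\qquad(k\ge1).$$
The numbers $\Omega_k$ are distinct, so a nonzero polynomial has infinitely many roots. This contradiction proves Theorem 5. ∎

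## 7. Proof of Theorem 2

### 7.1. Initial forms

Insert the power series of $\varphi_\beta$ and $\psi_\beta$ in the Neumann series $\sigma_\beta=\sum_{r\ge1}\langle g,k^{r-1}f\rangle$. The $r$-th term is $s^{r\beta}$ times a power series in $s$ and $s^\theta$. The Neumann series still converges for small $s$ when all coefficients are replaced by their absolute values. Thus
$$u:=\delta\sigma_\beta=\sum_{r\ge1}\ \sum_{k,l\ge0}u_{r,k,l}\,s^{r\beta+k+\theta l}\tag{7.1}$$
converges absolutely for small $s$. The terms with $r=1$ sum to $\gamma\theta\varphi_\beta\psi_\beta$.

Let $\lambda:\mathbb Q+\mathbb Q\theta+\mathbb Q\beta\to\mathbb Q$ be a $\mathbb Q$-linear map with
$$\lambda(\beta)>0,\qquad\lambda(1)\ge0,\qquad\lambda(\theta)\ge0.$$
Give $s^e$ the weight $\lambda(e)$. The least weight in (7.1) is $\lambda(\beta)$. Let $u^\lambda$ be the sum of the terms of that weight.

**Lemma 9.** $\operatorname{ord}u^\lambda\le\operatorname{ord}u\le\operatorname{ord}\sigma_\beta$.

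*Proof.* The second inequality is clear from the description of $\operatorname{ord}$ as a transcendence degree.

For the first, suppose $\mathcal P(s,u,\delta u,\dots,\delta^du)=0$ with $\mathcal P\ne0$. The exponents in (7.1) form a discrete set, so this identity holds coefficient by coefficient. Give $s$ the weight $\lambda(1)$ and each other variable of $\mathcal P$ the weight $\lambda(\beta)$. Let $\mathcal P^\lambda\ne0$ be the part of $\mathcal P$ of least weight.

Weights add under multiplication and are preserved by $\delta$. So the part of the identity having the weight of $\mathcal P^\lambda$ is
$$\mathcal P^\lambda(s,u^\lambda,\delta u^\lambda,\dots,\delta^du^\lambda)=0 .\qquad∎$$

### 7.2. Irrational $\theta$

We can choose $\lambda$ with $\lambda(\beta)>0$ and $\{\lambda(1),\lambda(\theta)\}=\{0,1\}$. This is clear if $\beta\notin\mathbb Q+\mathbb Q\theta$. Otherwise $\beta=r_1+r_2\theta$ with $r_1,r_2\in\mathbb Q$, and at least one of them is positive because $\beta>0$. Take $\lambda$ to be the corresponding coordinate.

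Then
$$u^\lambda=\frac{\gamma\theta}{\Gamma(\beta)}\,s^\beta J_{\beta/\theta,\,1/\theta}(s)\quad\text{if }\lambda(1)=0,$$
$$u^\lambda=\frac{\gamma\theta}{\Gamma(\beta/\theta)}\,s^\beta J_{\beta,\theta}(s^\theta)\quad\text{if }\lambda(\theta)=0 .$$
In both cases Theorem 5 gives $\operatorname{ord}u^\lambda=\infty$. By Lemma 9, $\operatorname{ord}\sigma_\beta=\infty$, and hence $\operatorname{ord}F_\beta=\infty$.

### 7.3. Rational $\theta$: the upper bound

Take the solution in Theorem 3. By (4.2), the field generated over $\mathbb C(s)$ by the products $Q_iP_j$ is closed under $\delta$. By (4.3), it contains $\sigma_\beta$.

By (4.4), the matrix $(Q_iP_j)$ lies on the variety of traceless $N\times N$ matrices of rank at most one. This variety has dimension $2N-2$. Hence $\operatorname{ord}\sigma_\beta\le2N-2$.

### 7.4. Rational $\theta$ and irrational $\alpha$: the lower bound

Take $\lambda(1)=\lambda(\theta)=0$ and $\lambda(\beta)=1$. In the notation of Section 4,
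$$u^\lambda=f_0g_0=(-\theta)^ns^mf_0g_N.$$
Put $z=s^m$. By Lemma 9, it suffices to show that the differential field generated by $y=f_0g_N$ has transcendence degree at least $2N-2$ over $\mathbb C(z)$.

By (4.1), $f_0$ is annihilated by
$$\mathcal L=\prod_{j=0}^{N-1}\Bigl(c_j-mz\frac d{dz}\Bigr)-(-\theta)^nz ,$$
and $g_N$ is annihilated by the adjoint of $\mathcal L$ with respect to $dz/z$. We use the following special case of [10, §3.5 and Theorem 3.6].

> **Theorem (Katz).** Let $G$ be the differential Galois group over $\mathbb C(z)$ of $\prod_{j=1}^N(z\frac d{dz}-a_j)-cz$, where $c\ne0$ and $N\ge2$. Suppose that, for every integer $d\ge2$, the multiset $\{a_j\bmod\mathbb Z\}$ is not invariant under translation by $1/d$. Then the derived group of the identity component of $G$ is $SL_N$, $SO_N$ or $Sp_N$, in its standard representation.

For $\mathcal L$, the exponents $c_j/m$ modulo $\mathbb Z$ are
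$$\{l/n:1\le l\le n\}\ \cup\ \{(\beta+j)/m:0\le j<m\}.$$
Since $\beta$ is irrational, these two sets lie in different classes modulo $\mathbb Q$. Invariance under translation by $1/d$ would therefore force $d\mid n$ and $d\mid m$. So Katz's theorem applies.

We show that $G\supset SL_N$. If $N=2$ this is immediate, since $Sp_2=SL_2$ and the torus $SO_2$ is not the derived group of a connected group.

Let $N>2$, so that $m\ne n$. In the orthogonal and symplectic cases, $G$ preserves a nondegenerate bilinear form up to scalars. The monodromy at $0$ lies in $G$, so the exponents modulo $\mathbb Z$ are invariant under a reflection $e\mapsto e_0-e$. The two classes modulo $\mathbb Q$ have different sizes, so the reflection preserves each of them. Then both $e_0$ and $e_0-2\beta/m$ are rational, a contradiction. Hence $G\supset SL_N$.

Let $V$ be the solution space of $\mathcal L$. The solution space of the adjoint lies in the same Picard–Vessiot field, and is isomorphic to $V^*$ as a $G$-module. Multiplication of functions is an equivariant linear map on
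$$V\otimes V^*=\mathfrak{sl}_N\oplus\mathbb C.$$
Its image has dimension at least $N\ge2$. Since $\mathfrak{sl}_N$ is an irreducible $SL_N$-module, the kernel is contained in the scalars.

It follows that the stabilizer of $y$ in $SL_N$ is the centralizer of the rank one matrix $f_0\otimes g_N$. The conjugacy class of a rank one matrix has dimension $2N-2$. So the $G$-orbit of $y$ has dimension at least $2N-2$.

By the Galois correspondence, the dimension of this orbit is the transcendence degree over $\mathbb C(z)$ of the differential field generated by $y$. This completes the proof of Theorem 2. ∎

## References

1. M. V. Berry and C. J. Howls, Hyperasymptotics for integrals with saddles, *Proc. Roy. Soc. London A* 434 (1991).
2. M. Borinsky, Generating asymptotics for factorially divergent sequences, *Electron. J. Combin.* 25 (2018).
3. A. Borodin, Biorthogonal ensembles, *Nuclear Phys. B* 536 (1999).
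4. K. A. Muttalib, Random matrix models with additional interactions, *J. Phys. A* 28 (1995).
5. T. Bothner, M. Cafasso, A. Jaconelli and S. Tarricone, Integro-differential integrable equations for random matrices and directed polymers, arXiv:2612.07346.
6. C. Charlier, J. Lenells and J. Mauersberger, Higher order large gap asymptotics at the hard edge for Muttalib–Borodin ensembles, arXiv:1906.12130.
7. T. Claeys, M. Girotti and D. Stivigny, Large gap asymptotics at the hard edge for product random matrices and Muttalib–Borodin ensembles, arXiv:1612.01916.
8. J. Écalle, *Les fonctions résurgentes*, Publ. Math. d'Orsay, 1981–1985.
9. A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, *Internat. J. Modern Phys. B* 4 (1990).
10. N. M. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, Princeton University Press, 1990.
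11. A. B. J. Kuijlaars and D. Stivigny, Singular values of products of random matrices and polynomial ensembles, *Random Matrices Theory Appl.* 3 (2014).
12. A. B. J. Kuijlaars and L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, *Comm. Math. Phys.* 332 (2014).
13. I. Merola, O. Ragnisco and G.-Z. Tu, A novel hierarchy of integrable lattices, *Inverse Problems* 10 (1994).
14. C. A. Rodriguez, Bilinear differential-difference equations and one-point distributions of some KPZ-class models, arXiv:2509.16316.
15. C. A. Rodriguez, Non-Abelian Hirota–Miwa equations for the KPZ universality class, arXiv:2608.02772.
16. E. Strahov, Differential equations for singular values of products of Ginibre random matrices, arXiv:1403.6368.
17. C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, *Comm. Math. Phys.* 161 (1994).
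18. D. Wang, Hard edge universality of Muttalib–Borodin ensembles with real parameter $\theta$, arXiv:2312.14840.
19. N. S. Witte and P. J. Forrester, Singular values of products of Ginibre random matrices, arXiv:1605.00704.
20. E. M. Wright, The asymptotic expansion of the generalized Bessel function, *Proc. London Math. Soc.* (2) 38 (1935).
21. L. Zhang, On Wright's generalized Bessel kernel, arXiv:1608.02867.
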